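\documentclass[12pt]{article}
\title{Forking and Dividing over Imaginaries in Fields with Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\ind}{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}
\newcommand{\qftp}{\operatorname{qftp}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Qq}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
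\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
We study perfect bounded fields with weak approximation for finitely many orderings and $p$-valuations, expanded by arbitrary valuations. We show that forking agrees with dividing over every set of imaginaries. When any two of the orderings and valuations are comparable or independent, forking of imaginaries is determined by forking in the algebraic, real, and $p$-adic closures. In every other case this description fails, already in the home sort and over a model.
\end{abstract}

\section{Introduction}
Take a field with finitely many orderings, valuations, and $p$-valuations, which we call \emph{places}. When the structure is existentially closed, Johnson \cite{J1} proved that it has finite burden and that forking equals dividing over subsets of the home sort. He also proved a local-global principle: for such subsets, $A \ind_C B$ holds exactly when it holds in each of the associated models of ACVF, RCF, and $p$CF.

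These results have two restrictions. Existential closedness forces the places to be independent, and imaginaries are excluded. Johnson suggested that forking should equal dividing over imaginaries as well. We will determine which of the results survive when both restrictions are dropped.

Our setting is as follows.
\begin{itemize}
\item $K$ is a perfect bounded field with weak approximation for finitely many orderings and $p$-valuations, called the \emph{classical places} (Definition~\ref{admissible}). This includes the fields of \cite{J1}, all algebraically closed, real closed, and $p$-adically closed fields, and all perfect bounded PAC, PRC, and P$p$C fields.
\item $T$ is the complete theory of $K$ with its classical places and \emph{any} finite set of valuations. No constants are added.
\item $P$ is the finite tree generated by these places, ordered by refinement, with the trivial valuation as its root. We call $P$ \emph{unbranched} if any two non-trivial places in it are comparable or independent.
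\item For each leaf $v$ of $P$, the \emph{local theory} $T_v$ is the theory of the algebraic, real, or $p$-adic closure of $K$ at $v$, with the places of $P$ below $v$ named. We write $\ind^v$ for non-forking in $T_v$.
\end{itemize}
In \cite{J1}, the tree is unbranched and each $T_v$ is ACVF, RCF, or $p$CF. We will prove the following.
\begin{enumerate}
\item \label{r1} $T$ is NTP$_2$, and affine $m$-space has burden $mn$, where $n$ is the number of leaves. See Theorem~\ref{burden}.
\item \label{r2} Forking and dividing agree over every set of imaginaries. So do Lascar strong types and compact strong types. This remains true with infinitely many valuations. See Theorem~\ref{bases}.
\item \label{r3} A global type does not fork over a set of imaginaries $C$ if and only if the ordering or valuation that it induces at each leaf has a bounded orbit over $C$. See Theorem~\ref{criterion}.
\item \label{r4} If $P$ is unbranched, then for all sets of imaginaries $A,B,C$,
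\[ A \ind_C B \iff (AC)^{(v)} \ind^v_{C^{(v)}} (BC)^{(v)} \text{ for every leaf } v.\]
Here $C^{(v)}$ is the set of $T_v$-imaginaries in $\acl^{eq}(C)$. For subsets of the home sort, the condition on the right is just $A \ind^v_C B$. See Theorem~\ref{local-global} and Lemma~\ref{real-sets}.
\item \label{r5} If $P$ is not unbranched, the local-global principle always fails. There are a model $C$, a set $B$, and a tuple $a$, all in the home sort, such that $\tp(a/B)$ divides over $C$ although each of its local types is finitely satisfiable in $C$. See Theorem~\ref{failure}.
\item \label{r6} Suppose that each classical place is independent from the other leaves. For instance, $K$ may be algebraically closed or PAC, with arbitrary valuations. Then the implication from left to right in (\ref{r4}) still holds, and so does the equivalence for global types. Moreover, every imaginary is interalgebraic with a set of local imaginaries. See Theorem~\ref{local-global}.
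\end{enumerate}
Thus (\ref{r2}) confirms Johnson's suggestion, while (\ref{r4}) and (\ref{r5}) give the exact range of his local-global principle in this class of fields.

\subsection{Related and future work}
Montenegro \cite{Mon} treated burden and forking in bounded PRC and P$p$C fields. Montenegro and Rideau-Kikuchi \cite{MRK} extended this to bounded pseudo $T$-closed fields with independent topologies. For dependent valuations, finite burden was proved for algebraically closed fields by Johnson \cite{J2}, and for bounded PAC fields in the appendix of \cite{MRK}. So much of (\ref{r1}) is known. We include it because (\ref{r2}) depends on it; the PRC case is asked in \S 11.5 of \cite{J2}. Induction on a tree of valuations is the method of \cite{J2}.

The closest work on imaginaries is that of Montenegro and Rideau \cite{MR} on bounded P$p$C fields, and of Gonz\'alez Leandro \cite{GL} on bounded PAC fields with independent valuations. After naming constants, they prove that types over algebraically closed imaginary sets are consistent with invariant quantifier-free types, and they eliminate or weakly eliminate imaginaries. For those structures, this supplies the main ingredient of (\ref{r2}) and is stronger than the last assertion of (\ref{r6}). Our use of generic types of chains of balls follows these papers and \cite{HMR, Hr}. Imaginary extension bases in henselian fields are studied by Hossain \cite{Hos}.

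We do not know whether the hypothesis in (\ref{r6}) can be removed. We also do not address the extension to dp-minimal local theories proposed in \cite{J1}.

\subsection{Conventions}
A field is \emph{bounded} if it has finitely many extensions of each degree. The residue field of $F$ at a valuation $w$ is $k_w(F)$. For the trivial valuation this is $F$ itself. The monster model of $T$ is $\MM$, and global types are types over $\MM$ in the home sort. For $A \subseteq \MM$, we let $\cl(A)$ be the relative algebraic closure in $\MM$ of the field generated by $A$. A model $N$ \emph{contains} a set of imaginaries $C$ if $C \subseteq \dcl^{eq}(N)$. A subscript $v$ on $\tp$, $\acl$, or $\dcl$ refers to $T_v$.

\subsection{Outline}
Section~\ref{sec-facts} collects background. In Section~\ref{sec-amalg} we prove embedding and amalgamation results. Section~\ref{sec-ntp2} contains an independence theorem, which takes the place of the Keisler measures of \cite{J1}, and proves (\ref{r1}). Section~\ref{sec-fork} proves (\ref{r2}) and (\ref{r3}), Section~\ref{sec-lg} proves (\ref{r4}) and (\ref{r6}), and Section~\ref{sec-fail} proves (\ref{r5}).

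\section{Various facts about the fields and their closures}\label{sec-facts}
\begin{definition}\label{admissible}
Let $s_1,\ldots,s_r$ be orderings and $p$-valuations on a field $K$, where $p$ may vary. Let $K_i$ be a real or $p$-adic closure of $(K,s_i)$. Say that $K$ is \emph{admissible}, with \emph{classical places} $s_1,\ldots,s_r$, if $K$ is perfect and bounded, and $V(K)$ is dense in $\prod_i V(K_i)$ for every smooth geometrically irreducible affine variety $V$ over $K$. When $r=0$, the last condition means $V(K) \ne \emptyset$.
\end{definition}
Perfect bounded PAC fields are admissible by definition. Bounded PRC and P$p$C fields are admissible by \cite{Mon, MRK}. The fields of \cite{J1} are perfect and have the density property by Remark 3.7 there. They are bounded because axiom A1 of \cite{J1} gives $K = \bigcap_i K_i$ inside $K^{alg}$, so $\Gal(K)$ is generated by the topologically finitely generated groups $\Gal(K_i)$.

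The following is a special case of the approximation theorem in \S 3 of \cite{MRK}.
\begin{fact}\label{approx}
Let $K$ be admissible. Let $w_1,\ldots,w_k$ be non-trivial valuations, independent from each other and from the classical places, and extend them to $K^{alg}$. If $V$ is smooth and geometrically irreducible, then $V(K)$ is dense in $\prod_i V(K_i) \times \prod_j V(K^{alg},w_j)$.
\end{fact}

\subsection{The local theories}
For places $w$ and $v$, write $w \le v$ if $w=v$ or $w$ is a valuation coarsening $v$. A coarsening of an ordering is a convex valuation. Two non-trivial places are independent exactly when their meet is trivial. Distinct classical places are independent, by approximation on the affine line. The other meets are definable: they are given by a product of valuation rings or by the convex hull of a valuation ring.

Fix an admissible field $K$ and a finite set $P$ of places which is closed under meets and contains the classical places, the trivial valuation, and at least one non-trivial place. Then $P$ is a tree, and the classical places are among its leaves. The elements which are not leaves, including the root, are called \emph{inner}.

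For a leaf $v$, let $\LL_v$ be the language of rings with a divisibility relation for each valuation $w \le v$, and with the order or the Macintyre predicates if $v$ is classical. Let $K_v$ be $K_i$ if $v=s_i$, and $K^{alg}$ with an extension of $v$ otherwise. The places below $v$ extend uniquely to coarsenings of $v$ on $K_v$. Let $T_v$ be the $\LL_v$-theory of $K_v$, and let $T$ be the theory of $K$ in $\LL = \bigcup_v \LL_v$. The Macintyre predicates add no definable sets to $K$, because $K$ is dense in $K_i$. Every model of $T$ is admissible with the same tree: boundedness is preserved by elementary equivalence, and the density condition is first order by quantifier elimination in RCF and $p$CF.

\begin{fact}\label{local}~
\begin{description}
\item[(a)] $T_v$ has quantifier elimination. Its models are the algebraically closed, real closed, or $p$-adically closed fields with a strict chain of places of the given length and residue characteristics.
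\item[(b)] $T_v$ is dp-minimal. Hence, given an $m$-tuple and $m+1$ mutually indiscernible sequences, one sequence is indiscernible over the tuple.
\item[(c)] Let $V$ be geometrically irreducible over $M \models T_v$. A definable subset of $V(M)$ is clopen away from a proper closed subvariety. Proper closed subvarieties are nowhere dense in the set of smooth $M$-points.
\item[(d)] In ACVF, definable subsets of the line are boolean combinations of balls.
\end{description}
\end{fact}
For (a), recall that ACVF, real closed valued fields, and $p$CF eliminate field quantifiers relative to the value group, even when that group carries extra structure. The coarsenings amount to convex subgroups, and a divisible ordered group or $\mathbb{Z}$-group with finitely many convex subgroups has quantifier elimination \cite{We}. For (b), the theories ACVF, RCF, and $p$CF are dp-minimal \cite{DGL}, the coarsenings are externally definable and so preserve dp-minimality \cite{OU}, and dp-rank is subadditive \cite{KOU}. Part (c) follows from (a) and Lemma 2.12 of \cite{J1}. Part (d) is in \cite{Hol}. We count points and the whole field as balls.

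\begin{definition}
A \emph{$P$-field} is a field with an $\LL$-structure whose $\LL_v$-reduct embeds in a model of $T_v$, for each leaf $v$. Subfields $F_1,F_2 \supseteq F$ of a model of $T_v$ are \emph{free} over $F$ if $k_w(F_1)$ and $k_w(F_2)$ are algebraically independent over $k_w(F)$ for every $w<v$ in $P$, including the root.
\end{definition}

\subsection{Forking}
A set $C$ is an \emph{extension base} if no type over $C$ forks over $C$. In any theory, $\ind$ has right extension and base monotonicity, and is unaffected by passing to algebraic closures. It also has \emph{left transitivity}: $a \ind_C B$ and $a' \ind_{Ca} B$ imply $aa' \ind_C B$.

\begin{fact}\label{ck}~
\begin{description}
\item[(a)] In an NIP theory, a global type does not fork over $C$ if and only if it is Lascar invariant over $C$ \cite[\S 2]{CK}.
\item[(b)] Over an extension base in an NTP$_2$ theory, forking equals dividing \cite[Theorem 1.2]{CK}, and Lascar strong types are compact strong types \cite[Corollary 3.6]{BYC}.
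\item[(c)] In an NIP theory, if $\theta(x;b)$ divides over an extension base $C$, then this is witnessed by a sequence with $b_j \ind_C b_{<j}$ for all $j$ \cite[\S 3]{CK}.
\end{description}
\end{fact}

\begin{lemma}\label{free}
Work in $T_v$. If a global type does not fork over $C$, then its Zariski locus is defined over $\acl_v^{eq}(C)$. If $F_1 \ind^v_F F_2$ for fields $F_1,F_2 \supseteq F$, then $F_1$ and $F_2$ are free over $F$.
\end{lemma}
\begin{proof}
The locus is Lascar invariant, so its code has bounded, hence finite, orbit. The same applies to tuples from $k_w$, for $w<v$. It remains to see that an element $\res_w(a)$ transcendental over $k_w(F)$ is not in $\acl_v^{eq}(F)$. On $F(a)$, the valuation $w$ is the Gauss extension. So a quantifier-free $F$-formula true of $a$ is true of every $a'$ whose residue is close enough to $\res_w(a)$, in the non-discrete topology which $v$ induces on $k_w$. Now use quantifier elimination.
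\end{proof}

\section{Embeddings and Amalgamation}\label{sec-amalg}
\subsection{Existential closedness}
\begin{lemma}\label{ec}
Let $K$ be admissible with tree $P$, and let $L \supseteq K$ be a $P$-field which is regular over $K$. Then $K$ is existentially closed in $L$.
\end{lemma}
\begin{proof}
We use induction on $|P|$. Let $\tau$ range over the minimal non-trivial places in $P$. These are pairwise independent, and each $v \ge \tau$ induces the same topology as $\tau$. If there is a classical place $s \ge \tau$, let $L^\tau$ be the real or $p$-adic closure of $L$ at $s$. Otherwise let $L^\tau = L^{alg}$. Extend the places $v \ge \tau$ to $L^\tau$, preserving their order. The coarsenings of $s$ extend as coarsenings. The others are extended one at a time, going up the tree, by Chevalley's theorem in the residue field of the parent. Let $K^\tau = K^{alg} \cap L^\tau$. By Fact~\ref{approx}, $K$ is dense in $K^\tau$.

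We claim that $K^\tau$ is existentially closed in $L^\tau$, with the places $v \ge \tau$ named. If $\tau$ is a leaf, this is model completeness. Otherwise let $k \subseteq l$ be the residue fields at $\tau$. They are both algebraically closed, both real closed, or both $p$-adically closed. By density $k=k_\tau(K)$, so $k$ is admissible with the smaller tree $\{v : v \ge \tau\}$. By induction $k$ is existentially closed in $l$. Hence $l$, with its places, embeds over $k$ in the residue field of a sufficiently saturated $K^* \succeq K^\tau$.

The fields $K^\tau$, $L^\tau$, and $K^*$ are tame for $\tau$, being algebraically closed or henselian of residue characteristic zero. Their value groups are non-trivial and divisible, so that of $L^\tau$ embeds in that of $K^*$ over that of $K^\tau$. The relative embedding property of tame fields \cite[Theorem 7.1]{Ku} says that these residue field and value group embeddings are induced by a $K^\tau$-embedding $L^\tau \to K^*$. It preserves the valuations above $\tau$, since they are determined on the residue field. It preserves the classical structure, as does any embedding of real closed or $p$-adically closed fields. This proves the claim.

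Let $a$ be a tuple from $L$ satisfying a conjunction $\phi(x)$ of atomic and negated atomic formulas over $K$. Its locus over $K$ is geometrically irreducible. Let $V$ be a non-empty smooth affine open part of the locus on which every polynomial in $\phi$ vanishes everywhere or nowhere. The conjuncts concerning places $v \ge \tau$ define an open subset of $V(K^\tau)$, which is non-empty by the claim. Fact~\ref{approx} gives a $K$-point in all of these sets.
\end{proof}

\subsection{Amalgamation along the tree}
\begin{lemma}\label{amalg}
Let $F_1,F_2 \supseteq F$ be perfect $P$-fields, where $F_1$ contains a model of $T$. Suppose $k_w(F)$ is relatively algebraically closed in $k_w(F_1)$ for every inner $w$, and let $L = \Frac(F_1 \otimes_F F_2)$. Let $I$ be a set of pairwise independent leaves containing the classical places. For each $v \in I$, choose an amalgam of $F_1$ and $F_2$ in a model of $T_v$, free over $F$. Then $L$ has a $P$-field structure extending those of $F_1$ and $F_2$ and inducing the chosen amalgams.
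\end{lemma}
\begin{proof}
Each extension $k_w(F_1)/k_w(F)$ is regular, so algebraic independence from $k_w(F_2)$ implies linear disjointness. In particular, each chosen amalgam has underlying field $L$. The chains below the leaves in $I$ share only the root, so there is no conflict between them.

We add the remaining valuations one at a time, going up the tree and keeping the residue fields independent. Let $v$ be the next valuation, with parent $w$. It induces valuations on $k_w(F_1)$ and $k_w(F_2)$, which are linearly disjoint over $k_w(F)$ inside $k_w(L)$. Two valued fields can be amalgamated on their linearly disjoint compositum so that the residue fields are algebraically independent over that of the base \cite[\S 4]{J2}. Extend the resulting valuation to $k_w(L)$ and compose it with $w$. By Fact~\ref{local}(a), the final structure is a $P$-field.
\end{proof}
If $F$ contains a model of $T$, then free amalgams exist for every leaf. Indeed $\acl_v(F)$ is a model of $T_v$, so we can take a coheir and use Lemma~\ref{free}.

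\begin{lemma}\label{closed}
Let $N \preceq M$ be models of $T$, and let $F$ be a perfect intermediate field.
\begin{description}
\item[(a)] $F$ is relatively algebraically closed in $M$ if and only if $F^{alg} = FN^{alg}$.
\item[(b)] For a valuation $w \in P$, extended to $M^{alg}$, we have $k_w(FN^{alg}) \cap k_w(M) = k_w(F)$.
\end{description}
In particular, if $F$ is relatively algebraically closed in $M$, then so is $k_w(F)$ in $k_w(M)$.
\end{lemma}
\begin{proof}
(a) The map $\Gal(M) \to \Gal(N)$ is onto. Both groups have the same finite number of open subgroups of each index, so it is an isomorphism. If $F$ is relatively algebraically closed, this map factors through a surjection onto $\Gal(F)$, and so $F^{alg}=FN^{alg}$. The converse holds because $M$ and $N^{alg}$ are linearly disjoint over $N$.

(b) Take henselizations inside $M^{alg}$. As $M$ embeds over $N$ in an ultrapower of $N$, the field $M^h$ embeds over $N^h$ in an ultrapower of $N^h$. So $M^h/N^h$ is regular, and $M^h \cap F^hN^{alg} = F^h$. Let $\rho$ lie in the intersection in (b), and lift its minimal polynomial over $k_w(F)$ to a monic polynomial over the valuation ring of $F$. This has a unique root with residue $\rho$. By Hensel's lemma, that root lies in both $M^h$ and $F^hN^{alg}$. Thus $\rho \in k_w(F^h)=k_w(F)$.
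\end{proof}

\begin{theorem}\label{types}
Let $N \preceq \MM$ be small, and let $E = \cl(E)$ be a small field containing $N$.
\begin{description}
\item[(a)] An extension of models of $T$ which is regular is elementary.
\item[(b)] Every $\LL$-embedding $E \to \MM$ over $N$ is elementary.
\item[(c)] Every small $P$-field containing $E$ and regular over $N$ embeds in $\MM$ over $E$.
\item[(d)] Let $v$ be a leaf which is classical or independent from the classical places. Let $q$ be a complete quantifier-free $T_v$-type over $\MM$ which extends that of $E$ over $N$, and whose realizations are free from $\MM$ over $N$. Then $q \cup \tp(E/N)$ is consistent.
\end{description}
\end{theorem}
\begin{proof}
(a) Let $M_0 \subseteq M_1$ be such an extension. Counting open subgroups as above gives $M_1^{alg} = M_1M_0^{alg}$. By Lemma~\ref{ec} there is $M_2 \supseteq M_1$ with $M_0 \preceq M_2$. Then $M_2/M_1$ is regular. Iterating gives a chain with $M_i \preceq M_{i+2}$, so $M_0$ and $M_1$ are both elementary in its union.

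(b) By Lemma~\ref{closed}, the image of $E$ is relatively algebraically closed. Use Lemmas~\ref{amalg} and \ref{closed} to amalgamate two copies of $\MM$, identifying $E$ in the first with its image in the second. By Lemma~\ref{ec}, the amalgam embeds in an elementary extension $\MM^*$ of the second copy. The first copy is relatively algebraically closed in $\MM^*$ by Lemma~\ref{closed}(a), hence elementary by (a).

(c) The field embeds in $\MM$ over $N$ by Lemma~\ref{ec}. By (b), an automorphism moves the image of $E$ back to $E$.

(d) Amalgamate $\MM$ and a copy of $E$ over $N$, using $q$ at $v$. Embed the result in an elementary extension of $\MM$ by Lemma~\ref{ec}, and apply (b) there.
\end{proof}
Applying (b) to $E=\cl(Na)$ and using compactness, we get the following.
\begin{corollary}\label{covers}
If $\phi(x)$ is a formula over a model $N$ and $\phi(a)$ holds, then there are a tuple $c$ from $\cl(Na)$ and a quantifier-free formula $\psi(x,y)$ over $N$ such that $\psi(a,c)$ holds and $\psi(x,y)$ implies $\phi(x)$.
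\end{corollary}

\section{NTP$_2$ and Burden}\label{sec-ntp2}
We first prove an independence theorem. It is modeled on the amalgamation theorems of \cite{Mon, MRK}. Finite satisfiability lets us control all the residue fields at once.

\begin{lemma}\label{independence}
Let $N \preceq \MM$, let $B=\cl(B)$ and $B'$ be small subfields containing $N$, and let $a$ be a tuple. Put $A=\cl(Na)$ and $D=\cl(BB')$. Suppose that $\qftp(B'/Ba)$ is finitely satisfiable in $N$, and that $\qftp(A_1/B)=\qftp(A/B)$. Then there is $A^*$ with
\[ A^* \equiv_B A_1, \qquad A^* \equiv_{B'} A, \qquad \qftp(A^*/D)=\qftp(A/D).\]
\end{lemma}
\begin{proof}
Let $F$ and $F'$ be the perfect closures of the composita $AB$ and $\cl(AB')D$. Let $w$ be inner, and extend it to $\MM^{alg}$. We claim that $k_w(FN^{alg})$ is relatively algebraically closed in $k_w(F'N^{alg})$.

In $(\MM^{alg},w)$, the type of $B'$ over $Ba$ is finitely satisfiable in $N$. So is its type over $B(a)^{alg}=F^{alg}$, since some extension to this field is finitely satisfiable in $N$ and all extensions are conjugate over $Ba$. Suppose $z \in F'N^{alg}$ has residue algebraic over $k_w(F)$, and take $c \in F^{alg}$ with $w(z-c)>0$. Up to a power of Frobenius, $z$ is a quotient of two sums of products $ed$, where $e \in B'(a)^{alg}$ and $d \in (BB')^{alg}$. Fix non-zero polynomials witnessing these algebraicities. The existence of such elements $e,d,z$ with $w(z-c)>0$ is then a formula over $F^{alg}$, true of a finite tuple from $B'$. Satisfy it in $N$ instead. The new elements $e$ lie in $A^{alg}=AN^{alg}$ and the new elements $d$ lie in $B^{alg}=BN^{alg}$. So the new $z$ lies in $FN^{alg}$, and has the same residue as the old one. This proves the claim.

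By the claim and Lemma~\ref{closed}(b), $k_w(F)$ is relatively algebraically closed in $k_w(F')$. Identifying $A_1$ with $A$, regard $E_1=\cl(A_1B)$ as an algebraic extension of $F$. By Lemma~\ref{amalg}, $L = F' \otimes_F E_1$ becomes a $P$-field. The claim for the trivial valuation shows that
\[ L \otimes_N N^{alg} = F'N^{alg} \otimes_{FN^{alg}} E_1N^{alg} \]
is a field, so $L/N$ is regular. Embed $L$ in $\MM$ over $D$ by Theorem~\ref{types}(c), and let $A^*$ be the image of $A$. The embedding is elementary on $E_1$ and on $\cl(AB')$, by Theorem~\ref{types}(b).
\end{proof}

The next lemma plays the role of Lemma 6.5 in \cite{J1}. If $J$ is an increasing tuple of indices, $b_J$ denotes the corresponding subsequence.
\begin{lemma}\label{consistent}
Let $(b_j)_{j \in \Qq}$ be indiscernible in a Skolem expansion of a small elementary submodel of $\MM$, and let $a$ be a tuple from $\MM$. Suppose that for each tuple $t$ of Skolem terms, $\qftp(a,t(b_J))$ does not depend on $J$. If $\phi(a;b_0)$ holds, then $\{\phi(x;b_j) : j \in \Qq\}$ is consistent.
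\end{lemma}
\begin{proof}
Let $N$ be the Skolem hull of $\{b_j : |j|>1\}$. For $|j|<1$, let $B_j$ be the hull of $Nb_j$, enumerated by terms, and let $B'_j$ be the field generated by the other $B_i$. The field $D=\cl(B_jB'_j)$ does not depend on $j$. Let $A=\cl(Na)$.

The sequence $(B_j)$ is $N$-indiscernible. In each $T_v$ it is indiscernible over $Na$, hence over $A$. So it is quantifier-free indiscernible over $A$. Moreover, $\qftp(B'_j/B_ja)$ is finitely satisfiable in $N$. Indeed, a formula involves finitely many indices, and without changing their order we can move those in $(-1,j)$ just below $-1$ and those in $(j,1)$ just above $1$.

Given $j$, choose $A_1$ with $A_1B_j \equiv_N AB_0$. Then $\qftp(A_1/B_j)=\qftp(A/B_j)$. By Lemma~\ref{independence}, we can replace $A$ by a realization of $\tp(A_1/B_j)$ without changing its type over the other $B_i$ or its quantifier-free type over $D$. The hypotheses of that lemma remain true, so we can repeat this for any finite set of indices $j$. The resulting copy of $a$ satisfies $\phi(x;b_j)$ for all of them.
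\end{proof}

\begin{theorem}\label{burden}
If $P$ has $n$ leaves, then affine $m$-space has burden $mn$. In particular, $T$ is strong and NTP$_2$.
\end{theorem}
\begin{proof}
Suppose $\phi_i(x;b_{i,j})$ is an inp-pattern of depth $mn+1$, with $|x|=m$. We may assume that the rows are indexed by $\Qq$ and mutually indiscernible in a Skolem expansion of a small model. Let $a$ satisfy $\bigwedge_i \phi_i(x;b_{i,0})$. By Lemma~\ref{consistent}, for each $i$ there are terms $t_i$ and index tuples $J_0,J_1$ such that some atomic formula distinguishes $(a,t_i(b_{i,J_0}))$ from $(a,t_i(b_{i,J_1}))$. Comparing with a third tuple beyond both, we may assume $J_0<J_1$. Extend to $J_0<J_1<J_2<\cdots$. The sequences $(t_i(b_{i,J_k}))_k$ are mutually indiscernible, and each fails to be indiscernible over $a$ in some $T_v$. The same leaf $v$ occurs for $m+1$ of them, contradicting Fact~\ref{local}(b).

For the lower bound we may take $m=1$, as burden is superadditive on products. For a leaf $v$ with parent $w$, choose pairwise disjoint open balls or intervals $U_{v,0},U_{v,1},\ldots$ in $k_w(\MM)$, for the place induced by $v$. Let row $v$ consist of the formulas $\res_w(x) \in U_{v,j}$. Given one formula from each row, realize it in an elementary extension of $\MM_v$ by an element whose residue is transcendental over $k_w(\MM)$. This gives $\LL_v$-structures on $\MM(X)$ in which every inner valuation is the Gauss extension. They therefore form a $P$-field, and the chosen formulas are consistent by Lemma~\ref{ec}.
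\end{proof}

\section{Forking and Dividing}\label{sec-fork}
For a global type $p$ and a leaf $v$, let $p^v$ be the set of quantifier-free formulas of $p$ in the language of ordered fields or valued fields, for the single place $v$. Thus $p^v$ mentions neither coarsenings nor Macintyre predicates.

\begin{theorem}\label{criterion}
Let $p$ be a global type in finitely many variables, and let $C \subseteq \MM^{eq}$ be small. The following are equivalent:
\begin{description}
\item[(a)] $p$ does not fork over $C$.
\item[(b)] The quantifier-free part of $p$ is Lascar invariant over $C$.
\item[(c)] For every leaf $v$, the orbit of $p^v$ under $\Aut(\MM/C)$ is bounded.
\end{description}
\end{theorem}
\begin{proof}
(a) $\implies$ (b). If (b) fails, then $p$ contains $\theta(x;b_0) \wedge \neg\theta(x;b_1)$ for some quantifier-free $\theta$ and some $C$-indiscernible sequence $(b_j)$. As $\theta$ is NIP, this quantifier-free formula divides over $C$, along the pairs $(b_{2j},b_{2j+1})$.

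(b) $\implies$ (a). Since $p$ is global, it suffices to show that it does not divide. Let $\phi(x;b_0) \in p$ and let $(b_j)_{j \in \Qq}$ be $C$-indiscernible. By Ramsey's theorem, compactness, and an automorphism over $C$, there are small models $N \preceq M$, with $N$ containing $C$, such that the sequence is $N$-indiscernible in a Skolem expansion of $M$. For fixed terms $t$, the tuples $t(b_J)$ have the same Lascar strong type over $C$. So Lemma~\ref{consistent} applies to a realization of $p|_M$.

(b) $\implies$ (c). All conjugates of $p^v$ are invariant over one fixed model containing $C$.

(c) $\implies$ (b). Let $a$ realize $p$. We show that the types $p^v$ leave at most $2^{\aleph_0}$ possibilities for the $\LL$-structure on $\MM(a)$.

Let $v'$ be $v$ if $v$ is a valuation, and the finest convex valuation if $v$ is an ordering. Let $\Gamma \subseteq \Gamma'$ be the value groups of $\MM$ and $\MM(a)$ for $v'$. By Abhyankar's inequality, $\Gamma'/\Gamma$ has finite rational rank. A place $w<v$ corresponds to a convex subgroup of $\Gamma'$ with prescribed intersection with $\Gamma$. Elements from the successive differences in a chain of such subgroups are linearly independent modulo $\Gamma$. So there are finitely many possibilities for $w$.

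If $v$ is a classical $p$-valuation, then $\Gamma'/\Gamma$ is torsion-free of finite rank, so $\Gamma'/(\Gamma+d\Gamma')$ is finite for each $d \ge 1$. Every $v$-unit is an integer times an element of $1+p^k\OO_v$. Hence $\MM^\times(1+p^k\OO_v)\MM(a)^{\times d}$ has finite index in $\MM(a)^\times$. The $d$th Macintyre predicate is the kernel of a homomorphism to the finite group $\Qq_p^\times/\Qq_p^{\times d}$, which is prescribed on this subgroup when $k$ is large. Again there are finitely many possibilities.

So the quantifier-free part of $p$ has bounded orbit. It therefore contains no formula dividing over $C$, and (b) follows as in the first paragraph.
\end{proof}

\begin{lemma}\label{one-variable}
Let $C=\acl^{eq}(C)$. Every non-empty closed $\Aut(\MM/C)$-invariant set of global 1-types contains a type which does not fork over $C$.
\end{lemma}
\begin{proof}
By compactness and Zorn's lemma, take a minimal such set $Y$. Its members all have the same restriction to $C$. By Theorem~\ref{criterion}, it suffices to show that for each leaf $v$, the type $p^v$ is the same for all $p \in Y$.

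Suppose $v$ is an ordering. The definable final segments meeting $Y$ form a chain. The types in $Y$ containing all of them form a non-empty closed invariant set, which must be $Y$. So all types in $Y$ contain the same final segments, and these determine $p^v$.

Suppose $v$ is a valuation. By a ball we mean a non-empty intersection of $\MM$ with a ball of $\MM^{alg}$. These sets form an invariant family, and they determine $p^v$ by Fact~\ref{local}(d). Let $Y'$ be the set of $p \in Y$ such that every ball in $p$ belongs to all types in $Y$. It is closed and invariant, so we are done if it is non-empty.

Otherwise $Y$ is covered by disjoint balls $\beta_1,\ldots,\beta_k$, each meeting $Y$, with $k \ge 2$. Choose $c_i \in \beta_i$ and let $\gamma=\min_{i \ne j} v(c_i-c_j)$. Then $v(x-c_1) \ge \gamma$ defines the smallest ball containing $Y$. Each $\beta_i$ lies in the open ball $v(x-c_i)>\gamma$. So $Y$ meets finitely many, and at least two, open balls of radius $\gamma$. These balls are permuted by $\Aut(\MM/C)$, hence are $C$-definable. This contradicts the fact that the types in $Y$ agree over $C$.
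\end{proof}

\begin{theorem}\label{bases}
Every small $C \subseteq \MM^{eq}$ is an extension base. Forking and dividing agree over $C$, and Lascar strong types over $C$ are compact strong types. The same holds for an admissible field with infinitely many named valuations.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{one-variable} to the set of global extensions of a 1-type over $\acl^{eq}(C)$. This gives $a \ind_C C$ for every set of imaginaries $C$ and every singleton $a$ from the home sort. Left transitivity extends this to finite tuples, hence to imaginaries. Now use Theorem~\ref{burden} and Fact~\ref{ck}(b).

With infinitely many valuations, an instance of TP$_2$, or a consistent formula forking over its own parameters, would already appear in a reduct with finitely many valuations.
\end{proof}
The fields $K_v$ are themselves admissible, so Theorem~\ref{bases} applies to the local theories. We will use this without comment.

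\section{The Local-Global Principle}\label{sec-lg}
Call a leaf \emph{isolated} if it is independent from every other leaf. Thus $P$ is unbranched exactly when every leaf is isolated. Throughout this section we assume
\begin{equation}
\text{every classical place is isolated.} \tag{$\dagger$}
\end{equation}
This holds if $P$ is unbranched, and also if there are no classical places.

By ($\dagger$) and Fact~\ref{approx}, every model $M$ is dense in $M_v$. So $M_v = \dcl_v(M)$, and automorphisms of $\MM$ extend uniquely to $\MM_v$. A global type $p$ determines a complete $T_v$-type $p_v$ over $\MM_v$. Every element of $\MM_v^{eq}$ has the form $f(b)$, with $b$ from $\MM$ and $f$ definable in $T_v$. The relation $f(b)=f(b')$ is quantifier-free definable, so we may regard $\MM_v^{eq}$ as part of $\MM^{eq}$. Define
\[ C^{(v)} = \acl^{eq}(C) \cap \MM_v^{eq}.\]
This set is algebraically closed in $\MM_v^{eq}$. Its field elements are algebraic over $\acl^{eq}(C) \cap \MM$, because their minimal polynomials over $\MM$ have finite orbits. For a model $N$ we have $N^{(v)}=\dcl_v^{eq}(N)$.

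\subsection{Sets in the home sort}
\begin{lemma}\label{real-sets}
If $C \subseteq \MM$, then $C^{(v)} = \acl_v^{eq}(C)$.
\end{lemma}
\begin{proof}
We may assume $C=\cl(C)$. Let $N$ be a small model containing $C$. It suffices to find a model $N' \preceq \MM$ containing $C$ with $N' \ind^v_C N$, for then $C^{(v)} \subseteq \dcl_v^{eq}(N) \cap \dcl_v^{eq}(N') \subseteq \acl_v^{eq}(C)$.

Take a copy of $N^{alg}$ which is algebraically independent from $N^{alg}$ over $C^{alg}$, and let $N'$ be the copy of $N$ inside it. Let $\Omega$ be the compositum of $N^{alg}$ and $(N')^{alg}$. The group $G=\Gal(N)$ acts diagonally on $\Omega$. Its fixed field $L$ is regular over $N$ and over $N'$, and $LN^{alg}=\Omega$.

For each classical $s$, amalgamate $N_s$ and its copy $N'_s$ over $N_s \cap C^{alg}$ so that $N'_s \ind^s_C N_s$. By Lemma~\ref{free}, this is a structure on the subfield $N_sN'_s$ of $\Omega$. Since $N_s$ is real closed or $p$-adically closed, $N^{alg}=N_sC^{alg}$. So an automorphism of $\Omega$ over $N_sN'_s$ acts in the same way on both copies, and lies in $G$. Thus $L \subseteq N_sN'_s$, and $L$ inherits an $\LL_s$-structure.

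By ($\dagger$), the remaining places, with the root, form a tree of valuations. Extend them to $N^{alg}$ and to its copy. Amalgamate over $C^{alg}$ by Lemma~\ref{amalg} for this tree, using a non-forking amalgam at $v$ if $v$ is one of its leaves. Now $L$ is a $P$-field in which $N' \ind^v_C N$. Embed it in $\MM$ over $N$. Then $\MM$ is linearly disjoint from $\Omega=LN^{alg}$ over $L$, hence regular over $N'$. So $N' \preceq \MM$ by Theorem~\ref{types}(a).
\end{proof}

\subsection{Isolated leaves}
\begin{lemma}\label{density}
Let $C=\acl^{eq}(C)$, let $a$ be a finite tuple from $\MM$, and let $I$ be a set of isolated leaves. For $v \in I$, let $q_v$ be a non-forking extension of $\tp_v(a/C^{(v)})$ to $\MM_v$. Then $\tp(a/C)$ has a global extension $p$ with $p_v=q_v$ for all $v \in I$.
\end{lemma}
\begin{proof}
Let $V$ be the locus of $a$ over $C \cap \MM$, which is geometrically irreducible. Let $S_v$ be the Stone space of types over $\MM_v$ which are Zariski generic in $V$. By Lemma~\ref{free}, $q_v \in S_v$. Fix a $C$-definable set $X \subseteq V(\MM)$ containing $a$. Let $\Sigma \subseteq \prod_{v \in I} S_v$ consist of the tuples $(p_v)$, where $p$ is a global type in $X$ which is generic in $V$. By compactness, $\Sigma$ is closed, and it suffices to show $(q_v) \in \Sigma$.

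We first show that $\Sigma$ is open. Let $a^*$ realize such a type $p$ in a larger monster. Corollary~\ref{covers} gives a tuple $c$, algebraic over $\MM(a^*)$, and quantifier-free $\LL_v$-formulas $\psi_v(x,y)$ over $\MM$, one for each leaf, which hold of $(a^*,c)$ and together imply $x \in X$. Let $W$ be the locus of $(a^*,c)$ over $\MM$. It is geometrically irreducible and $\dim W=\dim V$. For $v \in I$, the $T_v$-formula
\[ \exists y : (x,y) \in W \wedge \psi_v(x,y) \]
belongs to $p_v$. Any $r_v \in S_v$ containing it lifts to a generic point of $W$ satisfying $\psi_v$, and so gives an $\LL_v$-structure on $\MM(W)$. Use these structures for $v \in I$, and the structure of $\MM(a^*,c)$ at the other leaves. As the leaves in $I$ are isolated, we get a $P$-field. By Lemma~\ref{ec}, $(r_v) \in \Sigma$.

Thus $\Sigma$ is a finite union of clopen boxes. Call two points of $S_v$ equivalent if exchanging them in the $v$th coordinate never affects membership in $\Sigma$. There are finitely many classes, all clopen, and $\Aut(\MM/C)$ permutes them. Each class is cut out by a definable set $U$ of smooth points of $V(\MM_v)$, unique away from a proper closed subvariety. By Fact~\ref{local}(c), the interior of the closure of $U$, among the smooth points, cuts out the same class and depends only on the class. Its code has finite orbit, so it lies in $C^{(v)}$. Therefore the class of a point of $S_v$ is determined by its restriction to $C^{(v)}$.

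Every $C$-definable subset of $V(\MM)$ containing $a$ is Zariski dense, since its Zariski closure is defined over $C \cap \MM$. So $\tp(a/C)$ has a global extension $p$ generic in $V$. Then $(p_v) \in \Sigma$, and each $q_v$ is equivalent to $p_v$. Hence $(q_v) \in \Sigma$.
\end{proof}

\subsection{Non-classical leaves}
In this subsection $v$ is a non-classical leaf. So $\MM_v=\MM^{alg}$, and both $\MM$ and $\MM_v$ have the same divisible value group $\Gamma_v$.

\begin{lemma}\label{pure}
Every subset of $\Gamma_v$ definable in $\MM$ is definable in $\MM_v$. In particular, it is a finite union of convex sets.
\end{lemma}
\begin{proof}
Let $N$ be a small model, and let $\gamma=v(a)$ and $\gamma'=v(a')$, with $a,a' \in \MM$, have the same $T_v$-type over $N$. By compactness it suffices to show $\gamma \equiv_N \gamma'$. We may assume $\gamma \notin v(N)$. The $T_v$-type of an element over $N$ is then determined by the type of its value.

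In an extension of $\MM_v$, let $z$ be a $v$-unit with residue transcendental over $k_v(\MM)$. Then $a'z$ realizes $\tp_v(a/N)$. Extend it to a realization $E$ of $\tp_v(\cl(Na)/N)$. We check that $E$ is free from $\MM$ over $N$. Let $w<v$. The transcendence degree of $k_w(E)$ over $k_w(N)$ is at most one. If it is one, Abhyankar's inequality gives $c \in N$ with $w(a'z)=w(c)$, and $\res_w(a'z/c)$ is transcendental over $k_w(\MM)$, as required. By Theorem~\ref{types}(d), some realization of $\tp(a/N)$ has value $\gamma'$.

The last assertion follows from Fact~\ref{local}(a) and (d).
\end{proof}

The next lemma is a version of the density of definable types in ACVF \cite{Hr}.
\begin{lemma}\label{definable}
Let $C=\acl^{eq}(C)$. Every non-empty $C$-definable set $X \subseteq \MM^m$ lies in a global type $p$ which does not fork over $C$ and for which $p_v$ is definable over $C^{(v)}$ in $\MM_v$.
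\end{lemma}
\begin{proof}
It suffices to make $p$ non-forking and $p_v$ definable. Indeed, the codes of the definitions then have bounded orbits by Theorem~\ref{criterion}, so they lie in $C^{(v)}$.

Suppose $m=1$, and consider balls for all the valuations $w \le v$. Any two are nested or disjoint. Let $\pi(x)$ say that $x \in X$ and that $x$ lies in no ball except those containing $X$. If $\pi$ is consistent, it has a non-forking completion $p$ by Lemma~\ref{one-variable}. For $c \in X$, the family of balls containing $X$ is definable from $c$ and the set $\{v(c-x) : x \in X\}$. So $p_v$ is definable, by Lemma~\ref{pure} and Fact~\ref{local}.

If $\pi$ is inconsistent, the last paragraph of the proof of Lemma~\ref{one-variable} splits $X$ among finitely many, and at least two, $C$-definable open $v$-balls of some radius $\gamma_1$, at mutual distance $\gamma_1$. Intersect $X$ with one of them and start again. This process must stop. Otherwise we get radii $\gamma_1<\gamma_2<\cdots$ and a point $c$ in all the successive sets. Then $\gamma_1,\gamma_2,\ldots$ is an initial segment of $\{v(c-x) : x \in X\}$, contradicting Lemma~\ref{pure}.

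For $m>1$, apply induction to the projection of $X$, and realize the resulting type by $a$ in a larger monster $\MM^*$. Apply the case $m=1$ to the fiber $X_a$ over $\acl^{eq}(Ca)$, and let $c$ realize the resulting type over $\MM^*$. By left transitivity, $\tp(ac/\MM)$ does not fork over $C$. By Lemma~\ref{real-sets}, $\tp_v(c/\MM^*_v)$ is definable over $(\MM a)^{(v)}=\acl_v^{eq}(\MM a)$. Definability of types over a model is preserved by algebraic extensions and by composition \cite[\S 1.2]{MR}. So $\tp_v(ac/\MM_v)$ is definable.
\end{proof}

\subsection{The characterization of forking}
\begin{lemma}\label{dividing}
Let $v$ be any leaf, let $\theta$ be a quantifier-free $\LL_v$-formula, and let $b$ be a tuple from $\MM$. If $\theta(x;b)$ divides over $C^{(v)}$ in $T_v$, then it divides over $C$ in $T$.
\end{lemma}
\begin{proof}
We may assume $C=\acl^{eq}(C)$. Suppose first that $v$ is isolated, or that $C=N^{eq}$ for a model $N$. Then every non-forking extension of $\tp_v(b/C^{(v)})$ to $\MM_v$ is consistent with $\tp(b/C)$. In the first case this is Lemma~\ref{density}. In the second, extend the type to a non-forking type of $\cl(Nb)$, and use Lemma~\ref{free} and Theorem~\ref{types}(d).

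By Fact~\ref{ck}(c), the dividing is witnessed in $T_v$ by a sequence with $b_j \ind^v_{C^{(v)}} b_{<j}$. Using the previous paragraph one term at a time, we realize the $T_v$-type of this sequence over $C^{(v)}$ by realizations of $\tp(b/C)$ in $\MM$. The corresponding instances of $\theta$ are $k$-inconsistent in $\MM_v$ for some $k$, hence also in $\MM$.

If $v$ is not isolated, it is not classical. By Lemma~\ref{definable} and compactness, every type over $C$ has a global extension $p$ such that $p_v$ does not fork over $C^{(v)}$. Applying this to the type of a model, we get a model $N$ containing $C$ with $N \ind^v_{C^{(v)}} b$. By left transitivity, $\theta(x;b)$ forks, hence divides, over $N$ in $T_v$. By the case of models, it divides over $N$ in $T$, and so over $C$.
\end{proof}

\begin{theorem}\label{local-global}
Assume ($\dagger$), and let $A,B,C \subseteq \MM^{eq}$ be small.
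\begin{description}
\item[(a)] A global type $p$ does not fork over $C$ if and only if, for every leaf $v$, the type $p_v$ does not fork over $C^{(v)}$.
\item[(b)] If $A \ind_C B$, then $(AC)^{(v)} \ind^v_{C^{(v)}} (BC)^{(v)}$ for every leaf $v$.
\item[(c)] If $P$ is unbranched, the converse of (b) holds.
\item[(d)] $C$ is contained in the algebraic closure of $\bigcup_v C^{(v)}$.
\end{description}
\end{theorem}
\begin{proof}
(a) One direction is Lemma~\ref{dividing}, since forking equals dividing in $T_v$. Conversely, if $p_v$ does not fork over $C^{(v)}$, then by Fact~\ref{ck}(a) it is invariant over every model of $T$ containing $C$. When this holds for all $v$, Theorem~\ref{criterion} applies.

(b) and (c). We may assume that the three sets are algebraically closed and that $C \subseteq A \cap B$. First consider a tuple $a$ from the home sort in place of $A$; by finite character it may be taken finite. If $a \ind_C B$, apply (a) to a global non-forking extension to get $a \ind^v_{C^{(v)}} B^{(v)}$. Conversely, suppose this holds for every $v$ and $P$ is unbranched. Extend each $\tp_v(a/B^{(v)})$ to a type $q_v$ over $\MM_v$ which does not fork over $C^{(v)}$, and hence does not fork over $B^{(v)}$. By Lemma~\ref{density} over $B$, there is a global extension $p$ of $\tp(a/B)$ with $p_v=q_v$ for all $v$. By (a), $a \ind_C B$.

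In general, Theorem~\ref{bases} gives a model $N$ containing $A$ with $N \ind_A B$. By the previous paragraph, $N \ind^v_{A^{(v)}} B^{(v)}$. Left transitivity and monotonicity now give
\[ A \ind_C B \iff N \ind_C B, \qquad A^{(v)} \ind^v_{C^{(v)}} B^{(v)} \iff N \ind^v_{C^{(v)}} B^{(v)}.\]
So we are reduced to the case already treated.

(d) Let $C'=\bigcup_v C^{(v)}$, so that $(C')^{(v)}=C^{(v)}$. Write $e \in C$ as $f(a)$, with $a$ in the home sort and $f$ definable without parameters. A global non-forking extension of $\tp(a/C)$ does not fork over $C'$, by (a). It contains the formula $f(x)=e$, so $e \in \acl^{eq}(C')$.
\end{proof}

\section{Failure for Branched Trees}\label{sec-fail}
We no longer assume ($\dagger$).
\begin{theorem}\label{failure}
Suppose $P$ is not unbranched. Then there are a countable model $C$, a field $B \supseteq C$, and a 5-tuple $a$ in $\MM$ such that $\tp_v(a/B)$ is finitely satisfiable in $C$ for every leaf $v$, but $\tp(a/B)$ divides over $C$.
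\end{theorem}
The idea is to place a value in a cut which $B$ does not realize. An invariant extension must move this value to one end of the cut. We will arrange that one leaf needs the left end and another needs the right end.

\subsection{The parameters}
Fix distinct leaves $v_1,v_2$ whose meet $w$ is non-trivial. Let $Q$ be the set of $v \in P$ with $v \wedge v_2 > w$. At most one classical place lies above $w$. So, exchanging $v_1$ and $v_2$ if necessary, we may assume that $Q$ contains none. Extend $w$ to $\MM^{alg}$. Balls, units, $\res$, $\OO$, and $\mm$ will refer to $w$.

Let $C$ be a countable model and $\Gamma=w(C^\times)$. This group is divisible. To see this, use density to replace $C$ by the field $C^\tau$ from the proof of Lemma~\ref{ec}, where $\tau \le w$. The assertion is clear unless that field is $p$-adically closed, say for $s$. In that case the value group of $w \wedge s$ is a proper quotient of a $\mathbb{Z}$-group, so it is divisible. On the $p$-adically closed residue field of $w \wedge s$, the valuation induced by $w$ is trivial or independent from $s$. So its value group is divisible too, by Fact~\ref{approx}.

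Since $\Gamma$ is countable and densely ordered, it has a cut $\lambda=(\Lambda^-,\Lambda^+)$ such that $\Lambda^-$ has no maximum, $\Lambda^+$ has no minimum, and $\Lambda^+-\Lambda^-$ has arbitrarily small positive elements. Let $-\lambda$ be the cut $(-\Lambda^+,-\Lambda^-)$.

A \emph{nest} is a descending sequence of closed balls with centers in $C$ and strictly increasing radii in $\Gamma$. A \emph{point} of the nest is an element of all its balls. Suppose a nest has no point in an algebraically closed valued field $F \supseteq C$. We use two standard observations.
\begin{description}
\item[(N1)] If $z$ is a point of the nest, then $F(z)/F$ is immediate, and its valuation is determined by the nest.
\item[(N2)] If $F(z')/F$ is not immediate, then the nest has no point in $F(z')^{alg}$.
\end{description}
For (N1), if $c \in F$, then $z-c \in (c_k-c)(1+\mm)$ for all sufficiently late centers $c_k$. For (N2), a point $z$ would give $F(z)^{alg}=F(z')^{alg}$, contradicting (N1). There are continuum many pairwise disjoint nests with any given sequence of radii, so one of them has no point in any given countable field.

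The leaves $v_1,v_2$ induce independent places on $k_w$. Let $U_i \subseteq k_w^\times$ be the group of units of the $i$th place if it is a valuation, and the interval $(1/2,2)$ if it is an ordering. Choose a unit $u \in \MM$ whose residue is infinitesimal over $k_w(C)$ at both places. Then $\res(u)$ is transcendental over $k_w(C)$, and
\begin{equation}\label{small}
\res(u) \notin k_w(C)^\times U_iU_i^{-1} \qquad (i=1,2).
\end{equation}
Next choose $b,b',m_1,m_2,m_3,m_4 \in \MM$ in this order. Each is a point of a nest having no point in the algebraic closure of the field generated by $C$, $u$, and the earlier choices. The radii are cofinal in $\Lambda^-$ for $b$, in $-\Lambda^+$ for $b'$, and in $\Gamma$ for the $m_k$. By (N1), $F=C(u,b,b',m)^{alg}$ has value group $\Gamma$ and transcendence degree 7 over $C$.

For $x=(x_1,x_2,x_3,x_4)$, put
\[ f_1(x)=x_1+bx_2, \qquad f_2(x)=x_3+b'x_4, \qquad f_3(x)=x_2+ux_4,\]
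and let $B=\cl(C,u,b,b',f_1(m),f_2(m),f_3(m))$. As $B(m_4)^{alg}=F$, counting transcendence degrees shows that $m_4 \notin B^{alg}$. Also, $m_4$ is the only point of its nest in $F$, since $F$ has value group $\Gamma$. So this nest has no point in $B^{alg}$.

\subsection{The type}
Given $x$ and $t \ne 0$, let $e_i=(f_i(x)-f_i(m))/t \in B(x,t)$. Consider the following conditions on $(x,t)$, which we call ($*$):
\begin{itemize}
\item $w(t)>\Gamma$, and $x_4$ is a point of the nest of $m_4$.
\item $w(e_1)$ realizes the cut $\lambda$.
\item $w(e_1e_2)$ is positive and less than every positive element of $\Gamma$.
\item $e_3$ is a unit whose residue is transcendental over $k_w(B)$.
\end{itemize}

\begin{claim}\label{unique}
Under ($*$), the tuple $(x,t)$ is algebraically independent over $B$, and the restrictions to $B(x,t)$ of $w$ and of the places below $w$ are uniquely determined.
\end{claim}
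\begin{proof}
Consider an element $\delta=\gamma+n_1w(t)+n_2w(e_1)+n_3w(e_1e_2)$, with $\gamma \in \Gamma$ and $n_i \in \mathbb{Z}$. If $n_1 \ne 0$, it has the sign of $n_1$. If $n_1=0 \ne n_2$, its sign is determined by $n_2$ and the position of $-\gamma/n_2$ relative to $\lambda$. If $n_1=n_2=0$, it has the sign of $\gamma$, or of $n_3$ when $\gamma=0$. So the three values are linearly independent over $\Gamma$, and their order type is determined. With the condition on $e_3$, this determines $w$ on $B^{alg}(t,e_1,e_2,e_3)$. By four applications of (N2), the nest of $m_4$ has no point in the algebraic closure of this field. By (N1), $x_4$ is transcendental over it, and $w$ is determined on $B(t,e_1,e_2,e_3,x_4)=B(x,t)$.

A non-trivial place strictly below $w$ corresponds to a convex subgroup $\Delta$ with $0 \ne \Delta \cap \Gamma \ne \Gamma$. Choose $\gamma^\pm \in \Lambda^\pm$ with $\gamma^+-\gamma^- \in \Delta$. Then $\delta \in \Delta$ exactly when $n_1=0$ and $\gamma+n_2\gamma^- \in \Delta$. So this place is determined as well.
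\end{proof}

\begin{claim}\label{two-tuples}
There are two tuples $(x,t)$ in $\MM$ satisfying ($*$), each with type over $B$ finitely satisfiable in $C$, such that $\res(e_3) \in U_1$ for the first and $\res(e_3/u) \in U_2$ for the second.
\end{claim}
\begin{proof}
For the first tuple, choose $m^*,t,b^*,y,z$ in this order. Each realizes, over $Bm$ and the earlier choices, the limit of an ultrafilter on tuples from $C$. The whole tuple is then finitely satisfiable in $C$ over $B$. We choose the ultrafilters as follows.
\begin{itemize}
\item $m^*$ is a limit along the nests of $m$. So $w(m^*_k-m_k)>\Gamma$.
\item $t$ is a limit of non-zero elements whose values tend to $+\infty$ in $\Gamma$. So $w(t)>\Gamma$. By finite satisfiability, also $w((m^*_k-m_k)/t)>\Gamma$.
\item $b^*$ is a limit along the nest of $b$. As $w(b-c) \in \Lambda^-$ for every $c \in C$, the value $w(b-b^*)$ realizes $\lambda$.
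\item $y$ is a limit of elements $c$ with $-w(c)$ increasing cofinally in $\Lambda^-$. So $w(y)$ realizes $-\lambda$, and $w(y)+w(b-b^*)>0$. By the choice of $\lambda$, this sum is less than every positive element of $\Gamma$.
\item $z$ is a limit of units with distinct residues in $U_1$. So $\res(z)$ lies in $U_1$ and is transcendental over $k_w(B)$.
\end{itemize}
Put $x=m^*+t(-b^*z,z,y,0)$. Up to errors of value greater than $\Gamma$, we have $e_1=(b-b^*)z$, $e_2=y$, and $e_3=z$. So $(x,t)$ is as required.

For the second tuple, choose $m^*$ and $t$ as before. Let $b^*$ be a limit along the nest of $b'$, let $y$ be a limit of elements with values decreasing coinitially in $\Lambda^+$, and choose $z$ using $U_2$. Then $w(y)$ realizes $\lambda$, $w(b'-b^*)$ realizes $-\lambda$, and their sum is positive. Put $x=m^*+t(y,0,-b^*z,z)$. Up to the same errors, $e_1=y$, $e_2=(b'-b^*)z$, and $e_3=uz$.
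\end{proof}

\begin{proof}[Proof (of Theorem~\ref{failure})]
On the rational function field $B(x,t)$, take the places in $Q$ from the second tuple of Claim~\ref{two-tuples}, and the rest of the structure from the first. By Claim~\ref{unique}, each $\LL_v$-reduct agrees with that of one of the two tuples. So this is a $P$-field, and it embeds in $\MM$ over $B$ by Theorem~\ref{types}(c). Let $a$ be the image of $(x,t)$. Each $\tp_v(a/B)$ is finitely satisfiable in $C$. The tuple $a$ satisfies ($*$) and both of the conditions
\[ \res(e_3) \in U_1, \qquad \res(e_3/u) \in U_2.\]

Suppose $\tp(a/B)$ does not fork over $C$. Realize a global non-forking extension by $(x,t)$ in a larger monster. By Theorem~\ref{criterion}, its quantifier-free type over $\MM$ is $C$-invariant. If $w(t)$ were in $w(\MM)$, it would be fixed by $\Aut(\MM/C)$ and so lie in $\Gamma$. Thus $w(t) \notin w(\MM)$, and consequently
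\begin{equation}\label{vanish}
(t^{-1}\MM+\mm) \cap \OO = \mm.
\end{equation}

Choose $\gamma \in w(\MM^\times)$ realizing $\lambda$. Choose $\sigma_1,\sigma_2,\sigma_3 \in \Aut(\MM/C)$ so that the type of $(u_k,b_k,b'_k)=\sigma_k(u,b,b')$ over $C\gamma$ and the earlier triples is finitely satisfiable in $C$. For $j<k$, finite satisfiability and (\ref{small}) give
\begin{equation}\label{apart}
w(b_k-b_j)<\gamma, \qquad w(b'_k-b'_j)<-\gamma, \qquad \res(u_k/u_j) \notin U_1U_1^{-1} \cup U_2U_2^{-1}.
\end{equation}
Let $e_{i,k}$ be defined like $e_i$, with $\sigma_k$ applied to the parameters from $B$. By invariance, $w(e_{1,k}e_{2,k})>0$, and $e_{3,k}$ is a unit with $\res(e_{3,k}) \in U_1$ and $\res(e_{3,k}/u_k) \in U_2$. In particular, for each $k$ we have $w(e_{1,k}) \ge \gamma$ or $w(e_{2,k}) \ge -\gamma$. Two indices $j<k$ satisfy the same alternative.

Suppose they satisfy the first. Since $t(e_{1,k}-e_{1,j}) \in (b_k-b_j)x_2+\MM$, we get $x_2 \in \MM+t\mm$ from (\ref{apart}). Now
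\[ \frac{e_{3,k}}{u_k}-\frac{e_{3,j}}{u_j} \in t^{-1}\left( (u_k^{-1}-u_j^{-1})x_2+\MM \right) \subseteq t^{-1}\MM+\mm.\]
By (\ref{vanish}), the two terms on the left have the same residue. So $\res(u_k/u_j)=\res(e_{3,k}/e_{3,j})$ lies in $U_1U_1^{-1}$, contradicting (\ref{apart}).

Suppose they satisfy the second. Since $t(e_{2,k}-e_{2,j}) \in (b'_k-b'_j)x_4+\MM$, we get $x_4 \in \MM+t\mm$. Now
\[ e_{3,k}-e_{3,j} \in t^{-1}\left((u_k-u_j)x_4+\MM\right) \subseteq t^{-1}\MM+\mm.\]
So $\res(e_{3,k})=\res(e_{3,j})$, and $\res(u_k/u_j) \in U_2U_2^{-1}$. This also contradicts (\ref{apart}).

Hence $\tp(a/B)$ forks over $C$, and it divides over $C$ by Theorem~\ref{bases}.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{itemize}
\item Any two non-trivial places in $P$ are comparable or independent.
\item For all subsets $A,B,C$ of the home sort, $A \ind_C B$ holds if and only if $A \ind^v_C B$ holds for every leaf $v$.
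\end{itemize}
\end{corollary}
\begin{proof}
Combine Theorem~\ref{local-global}, Lemma~\ref{real-sets}, and Theorem~\ref{failure}.
\end{proof}

\end{document}
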